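\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorema}{Theorem A}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\llex}{<_{\text{lex}}}
\DeclareMathOperator{\dcl}{dcl}

\title[Lexicographic embeddings of definable linear orders]{A short proof that
definable linear orders in o-minimal near-groups are lexicographic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03C64; Secondary 06A05}
\keywords{o-minimality, linear order, lexicographic order}

\begin{document}

\begin{abstract}
We give a short proof of Ramakrishnan's theorem that an $n$-dimensional linear
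order definable in an o-minimal near-group $M$ embeds definably in
$(M^{2n+1},\llex)$, with finitely many values in each odd coordinate.  We show
that collapsing the intervals of dimension less than $n$ leaves a finite ordered
sum of points and intervals of $M$.  Each step of the induction on $n$ then
takes exactly two coordinates.
\end{abstract}

\maketitle

\section{Introduction}

The obvious linear orders definable in an o-minimal structure $M$ are the
definable subsets of its lexicographic powers.  Under mild hypotheses there are
no others.  Onshuus and Steinhorn obtained this piecewise: if $M$ eliminates
imaginaries, a definable linear order splits into finitely many definable sets
that embed separately in such powers \cite[Cor.~5.1]{OS}.  Ramakrishnan
\cite{Ram} embedded the whole order at once, with the optimal number of
coordinates, for what he calls \emph{near-groups}.  These are the ordered
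structures that eliminate imaginaries and define an order-reversing injection
$\theta:M\to M$.  They include all o-minimal expansions of ordered groups in
which a positive element is named.  In this paper we give a simpler proof of his
theorem.

\begin{theorema}[Ramakrishnan]
Suppose that $(P,\prec)$ is an $M$-definable linear order of dimension $n$ in an
o-minimal near-group $M$.  Then some $M$-definable map $g$ embeds $(P,\prec)$ in
$(M^{2n+1},\llex)$ and takes finitely many values in each odd coordinate.

The embedding is uniformly definable over the parameters of $P$.  Precisely, let
$A\subseteq M$ have infinite definable closure.  If $P$ is $A$-definable, or
ranges over an $A$-definable family, then $g$ can be chosen likewise.
\end{theorema}

The condition on $\dcl(A)$ supplies values for the odd coordinates, and is
automatic in a group with a named positive element.  It is tacit in \cite{Ram},
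where the proof chooses arbitrarily many definable elements.  It cannot be
omitted:

\begin{example}
Let $M=(\QQ,<,x\mapsto -x,0,1)$.  This is an o-minimal near-group, since its
imaginaries are coded in the dense linear order $(\QQ^{>0},<,1)$, with which it
is bi-interpretable.  Here $\dcl(\emptyset)=\{-1,0,1\}$, so the $0$-dimensional
order $(\{0,1\}^2,\llex)$ has no $\emptyset$-definable injection into $M$.
\end{example}

As in \cite{Ram}, a field structure lowers the bound.

\begin{corollary}\label{field}
If $M$ expands an ordered field, then $M^{2n+1}$ may be replaced in Theorem A by
$M^{n+1}$, with $g$ now taking finitely many values in the last coordinate.
\end{corollary}

\subsubsection*{Earlier proofs}
The only earlier proof of Theorem A that we know is the original one.  It first
settles dimension $1$, inserting cells one at a time and classifying the ways in
which a new cell can interleave with the old ones.  For $n\ge2$, it identifies
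two points when the interval between them has dimension less than $n$, shows
that the quotient $Q$ has dimension less than $n$, and applies induction both to
$Q$ and to the classes.  This uses too many coordinates, so the embeddings are
then compressed and joined cell by cell.  Walsberg \cite[\S2]{Wal} gave a direct
proof of a weaker statement: for $n\ge2$ there is a definable monotone map from
$P$ onto an order of dimension $n-1$, with fibers of dimension at most $1$.

We use Ramakrishnan's quotient, but determine it completely: for every $n\ge1$,
it is a finite ordered sum of points and intervals of $M$, possibly reversed.
This comes from applying one observation twice, namely that $Q$ has no infinite
definable family of disjoint nontrivial convex sets.  So $Q$ embeds in $F\times
M$ with $F$ finite, and induction is needed only for the classes.  Both the
interleaving analysis and the compression disappear.

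Besides the quotient, we borrow three things.  Lemma \ref{arcs} is folklore,
attributed in \cite{Ram} to Steinhorn; compare \cite{HO,OS}.  The count of
triples in Lemma \ref{classes} is Walsberg's \cite[\S2]{Wal}.  The device of
projecting an order onto a monotone curve, used in Lemma \ref{convex}, appears
in \cite[\S4]{Ram}.  We give all the proofs, assuming only cell decomposition,
basic dimension theory and compactness.

\section{Notation and preliminaries}

Our o-minimal structures are densely ordered without endpoints, as in
\cite{vdD}.  ``Definable'' allows no parameters, while ``$M$-definable'' allows
any.  Elimination of imaginaries means that the classes of any definable
equivalence relation are the fibers of a definable map into some $M^k$.  An
o-minimal near-group remains one when we name constants or pass to an elementary
extension.

We use cell decomposition over a given set of parameters, and the fact that a
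coordinate projection maps each $d$-dimensional cell bijectively onto an open
cell in $M^d$ \cite[Ch.~3, \S2]{vdD}.  We also use the following, from
\cite[Ch.~4, \S1]{vdD}.

\begin{fact}\label{dim}
Dimension is invariant under $M$-definable bijections and additive on products,
and the dimension of a finite union is the maximum of the dimensions.  In a
definable family of sets, the condition of having dimension $d$ is definable.
If $f:X\to Y$ is $M$-definable and $Y_d=\{y:\dim f^{-1}(y)=d\}$, then $\dim
f^{-1}(Y_d)=\dim Y_d+d$.  In particular, if $\dim X\le n$, then only finitely
many fibers of $f$ have dimension $n$.
\end{fact}

For finite $F\subseteq M$, let $L_n(F)$ be $(F\times M)^n\times F$, ordered
lexicographically.  We will prove the following statement by induction on $n$.

\begin{itemize}
\item[$(*_n)$] Let $M$ be an o-minimal near-group and let
$K\subseteq\dcl(\emptyset)$ be infinite.  Every definable linear order of
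dimension at most $n$ embeds definably in $L_n(F)$ for some finite $F\subseteq
K$.
\end{itemize}

The usual compactness argument extends this to families.

\begin{lemma}\label{uniform}
Assume $(*_n)$, and let $M$ and $K$ be as there.  For every definable family
$(P_t)_{t\in T}$ of linear orders of dimension at most $n$, there are a finite
$F\subseteq K$ and a definable family of embeddings $g_t:P_t\to L_n(F)$.
\end{lemma}

\begin{proof}
We may suppose that $M$ is $\omega$-saturated.  For $t\in T$, apply $(*_n)$ in
$(M,t)$, with the same $K$.  This gives a finite $F\subseteq K$ and a
parameter-free formula $\varphi$ such that $\varphi(x,y,t)$ defines an embedding
$P_t\to L_n(F)$.  For each pair $(\varphi,F)$, the set of $t$ for which it works
is definable.  These sets cover $T$, so by saturation finitely many of them do.
For each $t$ use the first of these finitely many pairs that works, and take the
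union of the sets $F$.
\end{proof}

\section{$1$-dimensional orders}

\begin{definition}
An \emph{arc} in an $M$-definable linear order $X$ is the image of an open
interval $I\subseteq M$ under a strictly increasing or strictly decreasing
$M$-definable map $\gamma:I\to X$.  It is an arc \emph{over $A$} if $\gamma$ is
$A$-definable.
\end{definition}

An arc need not be convex in $X$.  The next lemma is all that we need about
dimension $1$.

\begin{lemma}\label{arcs}
An $A$-definable linear order $(X,\prec)$ of dimension at most $1$ is a disjoint
union of finitely many points and arcs over $A$.
\end{lemma}

\begin{proof}
Treating each cell separately, we may suppose that $X\subseteq M$.  Take a cell
decomposition of $M^2$ over $A$ that partitions $X^2$, the diagonal, and the
relation $\prec$.  It induces a partition of $X$ into points and open intervals.
We show that on each such interval $I$, the order $\prec$ is either $<$ or $>$.

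The cell just above the diagonal over $I$ has the form
\[
C=\{\langle s,t\rangle: s\in I,\ s<t<h(s)\},
\]
where $h$ is continuous or identically $+\infty$, and $h(s)>s$ on $I$.
Reversing $\prec$ if necessary, we have $s\prec t$ for all $\langle
s,t\rangle\in C\cap I^2$.  Assume that for some $s\in I$ the set $Z=\{t\in I:
t>s,\ t\prec s\}$ is nonempty, and let $u=\inf Z$.  Then $u\ge h(s)>s$ and $u\in
I$.  As $h(u)>u$, continuity gives $v\in(s,u)$ with $h(v)>u$.  Choose $t\in Z$
with $t<h(v)$.  Since $v\notin Z$ and $\langle v,t\rangle\in C$, we get $s\prec
v\prec t\prec s$, a contradiction.
\end{proof}

\section{$n$-dimensional orders}

\begin{proof}[Proof of Theorem A]
Name the elements of $A$, taking $A=M$ for the first assertion.  By Lemma
\ref{uniform}, it is enough to prove $(*_n)$ for all $n$.  A finite definable
order embeds definably in any subset of $K$ of the same size, which gives
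$(*_0)$.  So let $n\ge1$, assume $(*_{n-1})$, and let $(P,\prec)$ be definable
with $\dim P\le n$.

For $x,y\in P$, in either order, write $[x,y]$ for the set of points of $P$
lying weakly between them.  Put
\[
xEy\iff\dim[x,y]<n.
\]
Since $[x,z]\subseteq[x,y]\cup[y,z]$, this is a definable equivalence relation,
and its classes are convex.  Elimination of imaginaries gives a definable
quotient map $q:P\to Q$.  The set $Q$ inherits a definable linear order, also
written $\prec$, for which $q$ is weakly increasing.

\begin{lemma}\label{classes}
Every $E$-class has dimension less than $n$.
\end{lemma}

\begin{proof}
Let $B$ be a class, let $d=\dim B$, and let $S=\{\langle x,y,z\rangle\in B^3:
x\preceq y\preceq z\}$.  The six coordinate permutations of $S$ cover $B^3$, so
$\dim S=3d$.  The fibers of the map $\langle x,y,z\rangle\mapsto\langle
x,z\rangle$ from $S$ to $B^2$ have dimension less than $n$, since $xEz$.  Hence
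$3d<2d+n$.
\end{proof}

\subsubsection*{Describing $Q$}
Call a convex set \emph{nontrivial} if it has more than one element.

\begin{lemma}\label{few}
If $f$ is an $M$-definable map on a subset of $Q$, then only finitely many
fibers of $f$ contain a nontrivial convex subset of $Q$.
\end{lemma}

\begin{proof}
Suppose that a fiber of $f$ contains a convex set with distinct elements $q(x)$
and $q(y)$.  Then the corresponding fiber of $f\circ q$ contains $[x,y]$, and so
has dimension $n$.  By Fact \ref{dim}, there are only finitely many such fibers.
\end{proof}

\begin{lemma}\label{convex}
For any $D\subseteq M$, a $D$-definable set $X\subseteq Q$ of dimension at most
$1$ is a disjoint union of finitely many points and arcs over $D$ that are
convex in $Q$.
\end{lemma}

\begin{proof}
By Lemma \ref{arcs}, we may suppose that $X$ is an arc $\gamma(I)$ over $D$.  We
take $\gamma$ increasing, the other case being symmetric.  Let $H$ be the convex
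hull of $X$ in $Q$, and for $x\in H$ put
\[
\rho(x)=\sup\{t\in I:\gamma(t)\preceq x\}.
\]
If $\gamma(s)\preceq x\preceq\gamma(t)$, then $s\le\rho(x)\le t$.  So $\rho$
maps $H$ to $I$, and $\rho(\gamma(t))=t$.  As $\rho$ is weakly increasing, the
preimage of any point or subinterval of $I$ is convex in $Q$.  By Lemma
\ref{few}, then, $\rho^{-1}(t)=\{\gamma(t)\}$ for all but finitely many $t\in
I$.  The exceptional points are $D$-definable, and removing them from $I$ leaves
finitely many open intervals $J$.  For each of these, the arc
$\gamma(J)=\rho^{-1}(J)$ is convex in $Q$.
\end{proof}

It follows that $\dim Q\le1$.  Otherwise there is an $M$-definable injection
$\iota:I\times J\to Q$, with $I$ and $J$ open intervals.  By Lemma \ref{convex},
each of the infinitely many sets $\iota(\{s\}\times J)$ contains a nontrivial
convex subset of $Q$.  These sets are the fibers of the map $\iota(s,t)\mapsto
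s$, contradicting Lemma \ref{few}.

Thus Lemma \ref{convex} applies to $Q$ itself, with $D=\emptyset$.  The
resulting pieces are convex and disjoint, so we can list them as
$Q_1\prec\cdots\prec Q_r$.  Each has a definable order embedding $f_i:Q_i\to M$.
For a point, use any value in $K$.  For an arc $\gamma(I)$, use $\gamma^{-1}$ if
$\gamma$ is increasing and $\theta\circ\gamma^{-1}$ if it is decreasing.

\subsubsection*{Embedding $P$}
By Lemmas \ref{classes} and \ref{uniform} and the induction hypothesis, there
are a finite $F\subseteq K$ and a definable family of embeddings
$g_b:q^{-1}(b)\to L_{n-1}(F)$, for $b\in Q$.  Choose $c_1<\cdots<c_r$ in $K$,
and set
\[
g(x)=\bigl\langle c_i,\ f_i(q(x)),\ g_{q(x)}(x)\bigr\rangle
\qquad\text{when }q(x)\in Q_i.
\]
Let $x\prec y$.  If $q(x)\prec q(y)$, then the first two coordinates give
$g(x)\llex g(y)$.  If $q(x)=q(y)$, then those coordinates agree and the
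remaining ones give $g(x)\llex g(y)$.  So $g$ is a definable embedding of $P$ in
$L_n(F\cup\{c_1,\ldots,c_r\})$, which proves $(*_n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{field}]
Use $K=\{0,2,4,\ldots\}$ above.  The map $\langle c,x\rangle\mapsto c+x/(1+|x|)$
is strictly increasing on $(K\times M,\llex)$.  Applying it to each of the $n$
factors $F\times M$ embeds $L_n(F)$ definably in $(M^n\times F,\llex)$.
\end{proof}

\end{document}
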